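\documentclass[aps,prd,twocolumn,showkeys]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\n}{\hat n}
\newcommand{\hr}{\hat r}
\newcommand{\pd}{\partial}
\newcommand{\A}{{\vec A}}
\newcommand{\F}{{\vec F}}
\newcommand{\vPhi}{{\vec \Phi}}
\newcommand{\vsig}{{\vec \sigma}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cB}{{\cal B}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ka}{\kappa}
\newcommand{\tw}{\theta_{\rm w}}
\newcommand{\CM}{{\rm CM}}
\newcommand{\nn}{\nonumber}

\begin{document}
\title{Monopole Ground States of Standard Model: Neutral Charge, Stability, and Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the neutral magnetic charge which a monopole can carry in the electroweak vacuum, and prove that each allowed value is realized by a solution of least energy. The charge is $-4\pi N/\sqrt{g^2+g'^2}$ at the center, with integer $N$, and is screened at infinity, where the magnetic charge $4\pi N/e$ remains. This excludes the recently proposed monopole with unscreened neutral charge $4\pi/\bar e$. For $M_H\ge M_Z$, which includes the physical couplings, we prove that the Cho-Maison monopole is the unique absolute minimum of the energy with $N=1$, with no assumption on the symmetry or size of the deformations. We also prove that the energy, less the hypercharge Coulomb energy, is at least $0.811\,|N|^{3/2}$ in units of $4\pi M_W/g^2$ at the physical couplings, and that this is within $2.5\%$ of the true value at large $N$. For $M_H\le M_Z$ we obtain the exact large $N$ coefficient.
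\end{abstract}
\keywords{neutral monopole, Cho-Maison monopole, neutral charge quantization, nonlinear stability, electroweak multi-monopole, monopole mass}
\maketitle

{\bf Introduction}---The standard model \cite{wein} has no regular monopole of finite energy \cite{battye}. But once the hypercharge field is allowed a Dirac pole \cite{dirac}, it has the Cho-Maison monopole, in which the Higgs and W fields dress the pole \cite{cm,yang}. Recently Cho proposed a second type, with no electromagnetic magnetic charge and with the neutral magnetic charge $4\pi/\bar e$, where $\bar e=g^2/g_Z$ and $g_Z=\sqrt{g^2+g'^2}$. He argued that it could be lighter than the Cho-Maison monopole \cite{cho}. His solution, however, has $\phi=0$ in all of space. So it leaves open which neutral charges can exist in the actual vacuum, whether they are carried by stable solutions, and which solution is the lightest.

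The best results on stability are due to Gervalle and Volkov. They found numerically that the Cho-Maison monopole has no negative linear mode with angular momentum $j\le3$, and conjectured that stable non-Abelian monopoles exist for all higher charges \cite{gv1}. They then constructed axially symmetric candidates numerically, leaving their stability open \cite{gv2}. The stability problem is still under discussion \cite{ms,moedal,miya}. Bogomolny bounds on the mass are known in modified versions of the theory \cite{bps}, and for large charge there are heuristic estimates based on a bubble of symmetric phase \cite{mald,gv2}.

{\it In this Letter we answer the three questions in the unmodified classical bosonic theory. Let $4\pi N/g'$ be the hypercharge flux, let $E$ be the energy less the Coulomb energy of this flux, and let $M=4\pi M_W/g^2$. We prove the following.

(A) If $E$ is finite, $N$ is an integer. The neutral magnetic charge is $-4\pi N/g_Z$ at the center and zero at infinity, in the sense of (\ref{conf}) and (\ref{core}) below.

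(B) For every integer $N$ and all positive couplings, $E$ attains its minimum $E_N$ on a solution which is smooth away from the center.

(C) For $N=1$ and $M_H\ge M_Z$ the minimizer is unique up to gauge, and is the Cho-Maison monopole.

(D) For all $N$ we have $E_N\ge C_-M|N|^{3/2}$, and for $|N|\to\infty$ we have $E_N\le (C_++o(1))M|N|^{3/2}$, where}
\begin{gather}
C_+=\frac43\,\frac{\sqrt{M_HM_Z}}{M_Z+M_W}, \nn\\
C_-=\begin{cases} C_+, & M_H\le M_Z,\\[2pt]
\dfrac43\,\dfrac{M_H}{M_H+M_W}, & M_H\ge M_Z.\end{cases}
\label{cpm}
\end{gather}

Statement (A) corrects the quantization rule of Ref.~\cite{cho}. It is a quantitative form of the confinement of Z flux known since Nambu \cite{nambu}, and the central value agrees with the charge distribution of the solutions in Ref.~\cite{gv2}. Statement (B) proves the existence of the stable monopoles conjectured in Ref.~\cite{gv1}, where by stable we mean of least energy for the given central pole. Our main results are (C) and (D).

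{\bf Neutral Magnetic Charge and Its Quantization}---Consider the Weinberg Lagrangian with the potential $\lambda(\rho^2-\rho_0^2)^2/8$, where $|\phi|=\rho/\sqrt2$, so that $M_W=g\rho_0/2$, $M_Z=g_Z\rho_0/2$, and $M_H=\sqrt\lambda\rho_0$. We measure lengths in $1/M_W$ and $\phi$ in $\rho_0/\sqrt2$, absorb $g$ and $g'$ in the potentials, and write
\begin{gather}
t=\tan\tw,~~~\zeta=\frac{M_Z}{M_W}=\sqrt{1+t^2},~~~\ka=\frac{M_H}{M_W}, \nn\\
\cD_i\phi=\Big(\pd_i-\frac i2\vsig\cdot\A_i-\frac i2B_i\Big)\phi,
~~~D_i=\pd_i+\A_i\times, \nn\\
\phi=h\,\xi,~~~h=|\phi|,~~~\n=-\xi^\dagger\vsig\xi .
\end{gather}
The fields live on $\mathbb R^3\setminus\{0\}$, and $\F_i$ and $G_i$ are the SU(2) and hypercharge magnetic fields. We denote the area integral over the sphere of radius $r$ by $\oint$, the components in an oriented orthonormal frame on it by $a=1,2$, and $\pd_r$ by a dot. Where $\phi=0$ we let $\n$ be any measurable unit vector.

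The flux $\oint G_r=4\pi N$ does not depend on $r$. With $\beta_i=G_i-N\hr_i/r^2$ we define
\begin{gather}
E=\frac{M}{4\pi}\int\ve~d^3x, \nn\\
\ve=\frac12\F_i^{\,2}+\frac{\beta_i^2}{2t^2}+2|\cD_i\phi|^2
+\frac{\ka^2}{2}(h^2-1)^2 .
\label{en}
\end{gather}
The full static density $\ve_{\rm tot}$ has $G_i$ in place of $\beta_i$. Since $\oint\beta_r=0$,
\begin{gather}
\oint\ve_{\rm tot}=\oint\ve+\frac{2\pi N^2}{t^2r^2}.
\end{gather}
So the subtraction is the same for all configurations with given $N$. Electric fields and time derivatives can only add to the energy.

The doublet is a section of a U(2) bundle whose determinant has the field $G_i$. This requires $2N$ to be an integer. If $2N$ is odd, the associated SO(3) bundle is nontrivial. The holonomies of a family of based loops which sweeps the sphere then form a noncontractible curve in SO(3) \cite{cole}, whose length is at least $2\pi$ and at most $\oint|\F_r|$. Hence
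\begin{gather}
\oint\frac12\F_r^{\,2}\ge\frac{\pi}{2r^2}~~~~(2N~{\rm odd}),
\label{odd}
\end{gather}
and finite $E$ requires integer $N$.

Following Nambu \cite{nambu} we define the neutral and electromagnetic magnetic charges inside the radius $r$ by
\begin{gather}
w=\n\cdot\F_r,~~~z=G_r-w,~~~Q_Z(r)=-\frac1{g_Z}\oint z, \nn\\
Q_{\rm em}(r)=\oint\Big(\frac{\cos\tw}{g'}G_r+\frac{\sin\tw}{g}w\Big) \nn\\
=\frac{4\pi N}{e}+t\,Q_Z(r).
\label{charges}
\end{gather}
For Abelian configurations these agree with the charges used in Ref.~\cite{cho}.

We need two identities. With $Z_i=2\,{\rm Im}\,\xi^\dagger\cD_i\xi$, separating the component of $\cD_i\xi$ along $\xi$ gives
\begin{gather}
2|\cD_i\phi|^2=2(\pd_ih)^2+\frac{h^2}{2}\big(Z_i^2+|D_i\n|^2\big)
\label{split}
\end{gather}
for each $i$. Next, the curvature of $\cD$ on the sphere is $-\frac i2(\vsig\cdot\F_r+G_r)$, and an integration by parts gives
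\begin{gather}
2\oint|\cD_a\phi|^2=2\oint|(\cD_1\pm i\cD_2)\phi|^2\pm\oint h^2z .
\label{bog}
\end{gather}
This is the spherical form of the planar Bogomolny identity \cite{bog}, which Ambj{\o}rn and Olesen applied to the electroweak theory \cite{ao}.

Let $s_0=\min(1,\ka/\zeta)$. We have
\begin{gather}
\frac{w^2}2+\frac{G_r^2}{2t^2}=\frac{z^2}{2\zeta^2}+\frac{(G_r+t^2w)^2}{2t^2\zeta^2}, \nn\\
\frac{z^2}{2\zeta^2}+\frac{\ka^2}2(h^2-1)^2\ge s_0\,|(1-h^2)z| .
\end{gather}
Adding $s_0$ times (\ref{bog}) we find $\oint\ve_{\rm tot}\ge s_0|\oint z|$, or in physical units
\begin{gather}
\frac{dE_{\rm tot}}{dr}\ge\frac{\rho_0}2\min(M_H,M_Z)\,|Q_Z(r)| .
\label{conf}
\end{gather}
So finite $E$ makes $|Q_Z|$ integrable at infinity. On the other hand $(\oint w)^2\le8\pi r^2\oint\ve$, which gives
\begin{gather}
\int_0^\infty\Big(\frac{g_ZQ_Z(r)}{4\pi}+N\Big)^2\frac{dr}{r^2}\le\frac{2E}{M}.
\label{core}
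\end{gather}
This fixes the charge at the center, and proves (A). The unit of the neutral magnetic charge is therefore $4\pi/g_Z=(4\pi/\bar e)\cos^2\tw$.

The neutral monopole of Ref.~\cite{cho} solves the field equations locally, but it has $N=\tan^2\tw\simeq0.3$, so that its Dirac string is visible to the Higgs doublet. It also has the energy density $\lambda\rho_0^4/8$ out to infinity, which the mass estimate in Ref.~\cite{cho} omits. By (\ref{conf}), no Higgs or W dressing can make the exterior energy finite while keeping the neutral flux at infinity.

{\bf Stable Monopoles of Arbitrary Charge}---Now we prove (B). Fix an integer $N$, and let $B^0=N(1-\cos\theta)d\vp$, with the usual second patch at the south pole. We minimize $E$ over all $\A$, $B-B^0$, and $\phi$ in $H^1_{\rm loc}(\mathbb R^3\setminus\{0\})$. No symmetry or boundary condition is imposed.

First we need a configuration of finite energy. Since SU(2) acts simply transitively on unit doublets, for given $B$ and unit doublet $\xi$ there is exactly one potential $\A^\xi$ which makes $\cD_i\xi=0$. It is independent of the hypercharge gauge, and with $[\cD_i,\cD_j]\xi=0$ we have
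\begin{gather}
|\A_i^\xi|=2\Big|\Big(\pd_i-\frac i2B_i\Big)\xi\Big|,~~~\F_i^\xi=G_i\,\n .
\label{axi}
\end{gather}
Take $B=B^0$ and a smooth $\xi(\theta,\vp)$, for instance a smoothing of $(\cos\frac\theta2,\,e^{iN\vp}\sin\frac\theta2)$. Then
\begin{gather}
\phi=\tau\,\xi,~~~\A=\tau\A^\xi
\label{trial}
\end{gather}
has finite $E$ if $\tau$ is a cutoff function which vanishes near the origin and equals one outside a ball.

We use Uhlenbeck's theorem in the following form \cite{uhl}. Let a three-manifold be exhausted by compact deformation retracts, and let a sequence of $H^1_{\rm loc}$ connections on a fixed bundle with compact group have curvatures bounded in $L^2$ on each of them. Then a subsequence converges weakly in $H^1_{\rm loc}$ after $H^2_{\rm loc}$ gauge transformations.

Apply this to a minimizing sequence and the shells $1/k\le r\le k$. The energy bounds $\phi$ in $L^4_{\rm loc}$ and $\cD\phi$ in $L^2$, so that $\phi$ is bounded in $H^1_{\rm loc}$. Along a subsequence all fields converge strongly in $L^4_{\rm loc}$, and hence $\F$, $\beta$, and $\cD\phi$ converge weakly in $L^2_{\rm loc}$. The energy of the limit in any shell is then at most $\inf E$. The limit lives on the same bundle, so that it has the same $N$ and is a minimizer.

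In a local Coulomb gauge \cite{uhl} the equations for $X=(\A,B,\phi)$ express $\Delta X$ as a polynomial with terms of the types $X\nabla X$, $X^3$, and $X$. Starting from $X\in H^1$, elliptic regularity gives $X\in W^{2,3/2}$, then $X\in W^{2,\ell}$ for all $\ell<3$, and then smoothness. This proves (B). Notice that any minimizer has $h\le1$, since otherwise $\phi/\max(1,h)$ would have less energy.

The conjecture of Ref.~\cite{gv1} also includes odd $2N$, and the same proof covers this case if we subtract the right side of (\ref{odd}) from $\oint\ve$. Every shell then still has nonnegative energy. To obtain a finite value, take $\phi=0$ and the uniform diagonal U(2) field with Chern numbers $(N+\frac12,N-\frac12)$ near the origin, and the Dirac monopole with $h=1$ and Chern numbers $(2N,0)$ far away. The two can be joined because U(2) bundles on the sphere are classified by the total Chern number. For $|N|\ge1$ the Dirac monopole itself has infinite subtracted energy, so that the minimizer is a different solution. From now on $N$ is an integer.

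{\bf Cho-Maison Monopole: New Inequalities}---For $N=1$ the Cho-Maison ansatz is \cite{cm}
\begin{gather}
\phi=H(r)\begin{pmatrix}\cos\frac\theta2\\ e^{i\vp}\sin\frac\theta2\end{pmatrix},
~~~B=B^0, \nn\\
\A_i=(f(r)-1)\,\hr\times\pd_i\hr .
\end{gather}
Its energy is $E=MI$, where with $p=(1-f^2)/r^2$
\begin{gather}
I=\int_0^\infty\Big[\dot f^2+\frac{r^2p^2}2+2r^2\dot H^2+f^2H^2 \nn\\
+\frac{\ka^2}2r^2(1-H^2)^2\Big]dr .
\label{I}
\end{gather}
The existence of the radial solution is due to Yang \cite{yang}. We take it to be a minimizer of $I$, whose uniqueness will follow from (C), and call its energy and density $E_\CM$ and $\ve_\CM$. A minimizer with $0\le f,H\le1$ exists by weak lower semicontinuity, because replacing $f$ and $H$ by $\min(|f|,1)$ and $\min(|H|,1)$ does not increase $I$. It satisfies
\begin{gather}
\ddot f=(H^2-p)f, \nn\\
2\,\pd_r(r^2\dot H)=f^2H-\ka^2r^2(1-H^2)H .
\label{ode}
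\end{gather}
Finite $I$ forces $f(0)=1$, $f(\infty)=0$, and $H(\infty)=1$. For $r>0$ we have $f,H>0$, since a zero would be a double zero and would make the function vanish identically. We have $H<1$, since (\ref{ode}) forbids a maximum with $H=1$. Finally $r^2\dot H$ has a limit at $r=0$ by (\ref{ode}), and the limit is zero because $H$ is bounded.

Define
\begin{gather}
u=-\dot f/f,~~~q=H^2-u^2,~~~{\rm so~that}~~~\dot u=p-q .
\label{ric}
\end{gather}
We claim that for all $\ka>0$ and $r>0$
\begin{gather}
0\le\dot H\le\frac{H}{2r},~~~~0<u<H,~~~~\dot u\le\frac ur .
\label{prof}
\end{gather}

To see this, let $\alpha=-r\dot f$ and $\gamma=r\dot H$. Differentiating (\ref{ode}) we have
\begin{gather}
-\ddot\alpha+V_1\alpha-2fH\gamma=j_1, \nn\\
-2\,\pd_r(r^2\dot\gamma)+V_2\gamma-2fH\alpha=j_2,
\label{lin}
\end{gather}
where $V_1=H^2+(3f^2-1)/r^2$, $V_2=f^2+\ka^2r^2(3H^2-1)$, and the sources $j_1=2fH^2$ and $j_2=2\ka^2r^2H(1-H^2)$ are positive. By minimality the second variation
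\begin{gather}
I_2[x_1,x_2]=\int\big(\dot x_1^2+2r^2\dot x_2^2+V_1x_1^2+V_2x_2^2 \nn\\
-4fHx_1x_2\big)dr
\end{gather}
is nonnegative on functions of compact support. Let $\alpha_-=\max(-\alpha,0)$ and $\gamma_-=\max(-\gamma,0)$. Let $\tau$ be one on $[2\delta,1/\delta]$ and zero outside $[\delta,2/\delta]$, with $|r\dot\tau|\le2$. Multiply the equations (\ref{lin}) by $-\tau^2\alpha_-$ and $-\tau^2\gamma_-$, add, and integrate. With $\alpha_-\gamma+\gamma_-\alpha\ge-2\alpha_-\gamma_-$ we find
\begin{gather}
I_2[\tau\alpha_-,\tau\gamma_-]+\int\tau^2(j_1\alpha_-+j_2\gamma_-)dr \nn\\
\le\int(r\dot\tau)^2(\dot f^2+2r^2\dot H^2)dr .
\end{gather}
The right side tends to zero with $\delta$, since $I$ is finite. So $\alpha_-=\gamma_-=0$, that is, $u\ge0$ and $\dot H\ge0$. Now (\ref{ode}) gives $2r^2\dot H\le\int_0^rH\le rH$.

Next let $d=u-H$ and $K=r^2(\dot H-p)$. Then $K(0)=0$, and
\begin{gather}
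\dot d=(u+H)d-\frac K{r^2},~~~\dot K\le\frac{f^2}2(H-4u).
\end{gather}
In particular $\dot K<0$ wherever $d\ge0$. Suppose that $d>0$ on a maximal interval $(r_1,r_2)$. We have $K(r_1)\le0$, either because $r_1=0$ or because $d(r_1)=0$ and $\dot d(r_1)\ge0$. So $K<0$ and $\dot d\ge d^2$ on the interval. But then $d$ blows up at finite $r$, which is impossible since $f>0$. Hence $d\le0$. At a zero of $d$ we would have $\dot d=K=0$ and $\ddot d=-\dot K/r^2>0$, which contradicts $d\le0$. So $u<H$ and $q>0$.

Finally, $r^2(u-r\dot u)=r^2u-r(1-f^2)+r^3q$ vanishes at $r=0$, and (\ref{ric}) gives
\begin{gather}
\pd_r\big[r^2(u-r\dot u)\big]=2r^2\big[q(1+ru)+rH\dot H\big]>0 .
\end{gather}
So $u/r$ is strictly decreasing. Being nonnegative, it is positive. This proves (\ref{prof}).

{\bf Cho-Maison Monopole as Absolute Minimum}---We now show that {\it for $M_H\ge M_Z$ every smooth configuration with $N=1$ and bounded Higgs field satisfies}
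\begin{gather}
E\ge E_\CM+\frac{11}{72}\,\frac{M}{4\pi}\int\frac{(h-H)^2}{r^2}\,d^3x .
\label{main}
\end{gather}
We may assume that $E$ is finite. The idea is to divide the tangential Higgs energy between the two-dimensional Bogomolny identity of the vortex and the three-dimensional one of the monopole, in a ratio fixed at each radius by the Cho-Maison profile. Let
\begin{gather}
y=\frac uH\in(0,1),~~~\chi=\frac hH,~~~\vPhi=yh\,\n=u\chi\,\n .
\end{gather}
Both $h$ and $\vPhi$ are locally Lipschitz. Their derivatives and $\cD\phi$ vanish almost everywhere on the set $\phi=0$, so that zeros of the Higgs field do not affect what follows.

To the fraction $1-y^2$ of the tangential energy we apply (\ref{bog}),
\begin{gather}
2(1-y^2)\oint|\cD_a\phi|^2\ge\oint q\chi^2\Big(\frac1{r^2}+\beta_r-w\Big).
\label{s1}
\end{gather}
For the remaining fraction (\ref{split}) gives
\begin{gather}
2y^2|\cD_a\phi|^2+\frac12\F_a^{\,2}\ge\frac12|D_a\vPhi|^2+\frac12\F_a^{\,2} \nn\\
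\ge\F_a\cdot D_a\vPhi .
\label{s2}
\end{gather}
In the radial direction, with $\n\cdot D_r\n=0$ and $y<1$, it gives
\begin{gather}
2|\cD_r\phi|^2+\frac12\F_r^{\,2}\ge2\dot h^2+\frac{w^2}2+yh\,\F_r\cdot D_r\n \nn\\
=2\dot h^2+\frac{w^2}2+\F_r\cdot D_r\vPhi-w\,\pd_r(u\chi).
\label{s3}
\end{gather}
The Bianchi identity $D_i\F_i=0$ turns $\oint\F_i\cdot D_i\vPhi$ into the radial derivative of $\oint u\chi w$. Moreover, since $\oint\beta_r=0$, we may replace $q\chi^2\beta_r$ in (\ref{s1}) by $q(\chi^2-1)\beta_r$. Adding (\ref{s1})--(\ref{s3}) and completing the squares in $w$ and $\beta_r$, we eliminate the gauge fields,
\begin{gather}
\oint\ve\ge\frac d{dr}\oint u\chi w+\oint\Lambda[\chi], \nn\\
\Lambda[\chi]=2\big(\pd_r(H\chi)\big)^2-\frac12\big(\pd_r(u\chi)+q\chi^2\big)^2+\frac{q\chi^2}{r^2} \nn\\
-\frac{t^2}2q^2(\chi^2-1)^2+\frac{\ka^2}2(H^2\chi^2-1)^2 .
\label{red}
\end{gather}
The Cho-Maison monopole has $\chi=1$ and $w=p$, and it saturates (\ref{red}). Indeed (\ref{ric}) gives
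\begin{gather}
\pd_r(r^2up)=r^2p^2-q(1-f^2)+2f^2u^2,
\end{gather}
so that $\pd_r(r^2up)+r^2\Lambda[1]$ is the integrand of (\ref{I}).

What remains is a problem for one scalar function on each ray. We treat it by factoring out the profile and using a Hardy inequality, a method known in Ginzburg-Landau theory \cite{lm}. By (\ref{ode}), the first and last terms of $\Lambda$ contribute to $r^2(\Lambda[\chi]-\Lambda[1])$ the amount
\begin{gather}
\pd_r\big[2r^2H\dot H(\chi^2-1)\big]+2r^2H^2\dot\chi^2 \nn\\
+\frac{\ka^2}2r^2H^4(\chi^2-1)^2-f^2H^2(\chi^2-1).
\end{gather}
The second term contributes
\begin{gather}
-\pd_r\Big[\frac{r^2}2u\dot u(\chi^2-1)+\frac{r^2}3uq(\chi^3-1)\Big]-\frac{r^2}2u^2\dot\chi^2 \nn\\
-\frac{r^2}2q^2(\chi^2-1)^2+r^2c\,(\chi^3-1) \nn\\
+\Big[\frac u2\pd_r(r^2\dot u)-r^2q^2\Big](\chi^2-1),
\end{gather}
where
\begin{gather}
c=\frac{\pd_r(r^2uq)}{3r^2}-q\dot u
=\frac23\Big(\frac{uq}r+uH\dot H-H^2\dot u\Big).
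\end{gather}
With $\pd_r(r^2\dot u)=2f^2u-\pd_r(r^2q)$, the total coefficient of $\chi^2-1$, including the third term of $\Lambda$, is
\begin{gather}
q-f^2q-r^2q^2-\frac u2\pd_r(r^2q) \nn\\
=r^2q\dot u-\frac u2\pd_r(r^2q)=-\frac32r^2c .
\end{gather}
Since $\chi^3-1-\frac32(\chi^2-1)=(\chi-1)^2(\chi+\frac12)$, we obtain the exact identity
\begin{gather}
\Lambda[\chi]-\Lambda[1]=\frac{\pd_r(r^2S)}{r^2}+\Big(2H^2-\frac{u^2}2\Big)\dot\chi^2 \nn\\
+(\chi-1)^2\Big[\frac{\ka^2H^4-\zeta^2q^2}2(\chi+1)^2+c\Big(\chi+\frac12\Big)\Big], \nn\\
S=\Big(2H\dot H-\frac{u\dot u}2\Big)(\chi^2-1)-\frac{uq}3(\chi^3-1).
\label{id}
\end{gather}

Now we use (\ref{prof}) and, for the only time, $\ka\ge\zeta$. They give
\begin{gather}
2H^2-\frac{u^2}2\ge\frac32H^2,~~~c\ge-\frac{2u^3}{3r}\ge-\frac{2uH^2}{3r}, \nn\\
\ka^2H^4-\zeta^2q^2\ge H^4-q^2\ge u^2H^2 .
\end{gather}
We also have the pointwise Hardy inequality
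\begin{gather}
r^2H^2\dot\chi^2\ge\frac14(h-H)^2-\frac12\pd_r\big[r(h-H)^2\big],
\end{gather}
whose two sides differ by $H^2\big(r\dot\chi+\frac12(\chi-1)\big)^2+rH\dot H(\chi-1)^2$. Insert these in (\ref{id}), and let $Y=ru(\chi+1)$. Apart from total derivatives, we are left with $(h-H)^2/r^2$ times
\begin{gather}
\frac38+\frac{Y^2}2-\frac{2Y}3=\frac{11}{72}+\frac12\Big(Y-\frac23\Big)^2 .
\end{gather}
So (\ref{red}) becomes
\begin{gather}
\oint(\ve-\ve_\CM)\ge\frac{11}{72}\oint\frac{(h-H)^2}{r^2}+\frac{d\cB}{dr}, \nn\\
\cB=\oint\Big[yhw-up+S-\frac3{4r}(h-H)^2\Big].
\label{shell}
\end{gather}

It remains to remove the boundary term. Here and below $C$ denotes a positive constant. Since $\oint\ve$ is integrable, there are radii $r\to0$ with $r\oint\ve\to0$. On them $|\oint yhw|\le Cr(\oint\ve)^{1/2}\to0$, and $\oint up=4\pi u(1-f^2)\to0$. For $r\le1$, (\ref{ric}) and (\ref{prof}) give $H\dot H\le H^2/2r$, $|u\dot u|\le H^2/r$, and $uq\le H^3$. As $h$ is bounded, this implies $|S|\le C/r$. So $\cB\to0$ on these radii.

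At infinity the positive function $q=p-\dot u$ is integrable, because $u$ is bounded. So there are radii $r\to\infty$ with $r\big(q+\oint\ve+\oint\ve_\CM\big)\to0$. On them the potential energy gives $\oint(h-H)^2=o(1/r)$, and $|S|\le C|h-H|/r$. Hence the last two terms of $\cB$ tend to zero. Moreover $|\oint(h-1)w|\le C\oint\ve\to0$, while (\ref{conf}) gives $\oint w=4\pi-\oint z\to4\pi$. So
\begin{gather}
\cB=4\pi y\big[1-H(1-f^2)\big]+o(1)\to0 .
\end{gather}
Integrating (\ref{shell}) between the two sequences of radii we obtain (\ref{main}). Since the minimizers in (B) are smooth with $h\le1$, this shows that $E_1=E_\CM$.

To prove the uniqueness, notice that any minimizer must have $h=H$ and must saturate every inequality leading to (\ref{red}). As $0<y<1$, this means
\begin{gather}
\beta_i=0,~~~Z_i=0,~~~D_r\n=0,~~~(\cD_1+i\cD_2)\xi=0, \nn\\
\F_r=p\,\n,~~~\F_a=u\,D_a\n .
\label{first}
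\end{gather}
Choose the gauge $B=B^0$, and rotate $\xi$ to $(0,1)$ by SU(2) in each patch. Then $A^3=B^0$, and $W=A^1-iA^2$ obeys
\begin{gather}
W_r=0,~~~W_1+iW_2=0, \nn\\
(\nabla-iB^0)\times W=iuW .
\end{gather}
The Cho-Maison field $W_\CM$ obeys the same equations, has the same transition function, and has no zero. So $W=\psi W_\CM$ with a globally defined function $\psi$, and $\nabla\psi\times W_\CM=0$. This says that $\psi$ is independent of $r$ and holomorphic on the sphere, so that it is constant. By (\ref{bog}) and (\ref{first}) the two solutions have the same $\oint|\cD_a\phi|^2$, so that $|\psi|=1$. A constant electromagnetic gauge transformation removes the phase. This proves (C). The case $N=-1$ follows by charge conjugation.

{\bf Monopole Mass}---We turn to (D), and may take $N>0$. Let $\langle\cdot\rangle$ be the average over the sphere, $b=N/r^2$, and $P=\langle h^2\rangle$. For any number $0\le s\le s_0$, (\ref{bog}) and $\langle\beta_r\rangle=0$ give
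\begin{gather}
\langle\ve\rangle\ge\Big\langle\frac{w^2}2-sh^2w+\frac{\beta_r^2}{2t^2}+s(h^2-P)\beta_r \nn\\
+sbh^2+\frac{\ka^2}2(h^2-1)^2\Big\rangle \nn\\
\ge sbP-\frac{s^2P^2}2+\frac{\ka^2}2(P-1)^2 .
\label{low}
\end{gather}
In the last step we completed the squares in $w$ and $\beta_r$, and dropped $\frac12(\ka^2-s^2\zeta^2)\langle(h^2-P)^2\rangle\ge0$.

Put $b_1=s_0$ and $b_2=\ka^2/s_0>b_1$. If $b\ge b_1$, take $s=s_0$ and minimize over $P\ge0$. If $b<b_1$ and $P\ge b/s_0$, take $s=b/P$, which gives at least $b^2/2$. If $b<b_1$ and $P<b/s_0$, take $s=s_0$. The right side of (\ref{low}) is then convex in $P$ and has negative slope at $P=b/s_0$, so that it is again at least $b^2/2$. Altogether $\langle\ve\rangle\ge U(b)$, where
\begin{gather}
U(b)=\begin{cases} b^2/2, & b\le b_1,\\[2pt]
\dfrac{b_1b_2}2-\dfrac{b_1(b_2-b)^2}{2(b_2-b_1)}, & b_1\le b\le b_2,\\[8pt]
b_1b_2/2, & b\ge b_2 .\end{cases}
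\label{U}
\end{gather}
For $M_H\ge M_Z$ the thresholds $b_1$ and $b_2$ are the critical fields $M_W^2$ and $M_H^2$ of Ref.~\cite{ao}. An integration by parts gives
\begin{gather}
\int_0^\infty U\Big(\frac N{r^2}\Big)r^2dr=\frac{N^{3/2}}3\int_0^\infty\frac{U'(b)}{b^{3/2}}\,db \nn\\
=\frac43\,\frac{\sqrt{b_1b_2}}{\sqrt{b_1}+\sqrt{b_2}}\,N^{3/2}.
\label{intU}
\end{gather}
This equals $C_-N^{3/2}$, which proves the lower bound.

For the upper bound we build a magnetic bag \cite{bol}, surrounded by layers like those in Landau's intermediate state of a superconductor \cite{ll}. To keep the energy of the walls small we need a unit doublet on the unit sphere with
\begin{gather}
\Big|\Big(\nabla-\frac i2B^0\Big)\xi_N\Big|\le C\sqrt N,
\label{grad}
\end{gather}
with $C$ independent of $N$. Let $J=\lceil\sqrt N\rceil+1$, let $\theta_k=k\pi/J$ for $0\le k\le J$, and let $m_k$ be an integer nearest to $N\sin^2(\theta_k/2)$. Let $\omega_k=\cos(J(\theta-\theta_k)/2)$ for $|\theta-\theta_k|\le\pi/J$ and $\omega_k=0$ otherwise, and put
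\begin{gather}
\xi_N=\Big(\sum_{k~\rm even}\omega_ke^{im_k\vp},~\sum_{k~\rm odd}\omega_ke^{im_k\vp}\Big).
\end{gather}
This has unit norm. It is continuous at both poles in the respective patches, because $m_0=0$ and $m_J=N$. Its $\theta$ derivative has norm $J/2$, and the covariant $\vp$ derivative of the $k$-th term has norm $\omega_k|m_k-N\sin^2(\theta/2)|/\sin\theta$. For $0<k<J$ this is at most $CJ$, since on the support $\omega_k\le\min(1,CJ\sin\theta)$ and $|m_k-N\sin^2(\theta/2)|\le C(1+J\sin\theta)$. For $k=0$ it is at most $\frac N2\tan\frac{\pi}{2J}\le CJ$, and likewise for $k=J$. Smoothing and normalizing $\xi_N$ we have (\ref{grad}).

Let $R=r/\sqrt N$ and $\mu=\sin^2(\theta/2)$. Choose, independently of $N$, a smooth function $\nu(R,\mu)$ from $(0,\infty)\times(0,1)$ to $(0,1)$ which equals $\mu$ outside a compact set. Choose also a bounded open neighborhood $\Omega$ of the origin whose boundary has zero volume. In (\ref{trial}) take
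\begin{gather}
B=2N\nu\,d\vp,~~~\xi=\xi_N(2\arcsin\sqrt\nu,\vp), \nn\\
\tau=\min\big(1,{\rm dist}(x,\sqrt N\,\Omega)\big).
\end{gather}
The hypercharge field is
\begin{gather}
G_r=\frac{\pd_\mu\nu}{R^2},~~~G_\theta=-\frac{2\,\pd_R\nu}{R\sin\theta},~~~G_\vp=0 .
\end{gather}
The pair $(B,\xi)$ is the pullback of $(B^0,\xi_N)$ by a map whose gradient is $O(N^{-1/2})$ outside $\sqrt N\,\Omega$. So by (\ref{axi}) and (\ref{grad}), $\A^\xi$ and $\F^\xi$ are bounded there uniformly in $N$. Hence $\ve$ is uniformly bounded in the wall $0<\tau<1$, whose volume is $o(N^{3/2})$. Away from the wall
\begin{gather}
\ve=\frac{\beta_i^2}{2t^2}+\begin{cases}\ka^2/2, & \tau=0,\\ G_i^2/2, & \tau=1 .\end{cases}
\label{two}
\end{gather}
So $E/N^{3/2}$ tends to $M/4\pi$ times the integral of (\ref{two}) over $x/\sqrt N$, with the first line used in $\Omega$ and the second outside. By mollifying $\nu-\mu$, the resulting bound on $\limsup E_N/N^{3/2}$ also holds for Lipschitz $\nu$.

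Now put $b_1=\ka/\zeta$ and $b_2=\ka\zeta$, whatever the couplings, and recall that $b=1/R^2$. Let $\Omega$ contain the ball $b>b_2$ and exclude the region $b<b_1$, with $\nu=\mu$ in both. In the shell between them divide the range of $\mu$ into $L$ equal intervals. In the two polar intervals keep $\nu=\mu$, and exclude them from $\Omega$. In each of the others assign the first fraction $\eta=(b-b_1)/(b_2-b_1)$ to $\Omega$, with $G_r=b_2$ there and $G_r=b_1$ in the rest.

Since $\eta b_2+(1-\eta)b_1=b$, this defines a Lipschitz $\nu$ which equals $\mu$ at the ends of every interval and on both faces of the shell. It has $|\pd_R\nu|\le C/L$, and $\sin^2\theta\ge2/L$ wherever $\nu\ne\mu$, so that $G_\theta^2\le C/L$. Up to $O(1/L)$ the average of (\ref{two}) over a sphere in the shell is therefore
\begin{gather}
\eta\frac{\ka^2}2+(1-\eta)\frac{b_1^2}2+\eta(1-\eta)\frac{(b_2-b_1)^2}{2t^2}=U(b),
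\end{gather}
where we used $b_1b_2=\ka^2$ and $b_2-b_1=t^2b_1$. Outside the shell (\ref{two}) equals $U(b)$ exactly. Letting $N\to\infty$ and then $L\to\infty$, we find from (\ref{intU}) that $\limsup E_N/N^{3/2}\le C_+M$. This proves (D).

For $M_H\le M_Z$ the two bounds meet, so that $E_N/|N|^{3/2}\to C_+M$. For the physical masses $M_W=80.4$ GeV, $M_Z=91.2$ GeV, and $M_H=125$ GeV we have
\begin{gather}
0.811\le\frac{E_N}{M|N|^{3/2}}\le0.830+o(1),
\label{num}
\end{gather}
where the left inequality holds for every $N\ne0$.

{\bf Discussion}---These results identify the lightest monopole of finite $E$. The trial profile $H=1$, $f=1/(1+16r^2/21)$ in (\ref{I}) gives $E_1\le(\pi\sqrt{21}/8)M<1.80M$. For $M_H\ge M_Z$ we have $C_->2/3$, and hence $E_N>1.88M$ for $|N|\ge2$. The subtracted Coulomb energy also grows with $|N|$. So among all configurations with nonzero integer $N$, the Cho-Maison monopole and its antimonopole have strictly the least energy. By (C), the numerical energy of the radial solution \cite{gv2}, which is $1.56M$ in our units, is the minimum over all field configurations with $N=1$. With $M=\pi\rho_0^2/M_W$ and $\rho_0=246$ GeV this is about 3.7 TeV.

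One part of the picture in Ref.~\cite{cho} survives. By (\ref{core}) and (D), the mean square relative deviation of $Q_Z(r)$ from $-4\pi N/g_Z$ over $0<r<r_0$ is at most $2r_0E_N/MN^2=O(r_0/\sqrt{|N|})$. So a stable monopole of large $N$ does carry an essentially unscreened neutral magnetic charge, at all distances small compared with $\sqrt{|N|}/M_W$. But by (\ref{charges}) it always comes with the magnetic charge $4\pi N/e$ at infinity, and a detector would see it as an ordinary magnetic monopole.

We should state the limits of these results. They are classical, and they keep the central hypercharge pole fixed. The self-energy of the pole, and whether it can split into smaller poles, depend on physics at shorter distances, such as unification \cite{miya} or gravity \cite{gv3}. So $E_N$ is the electroweak part of the mass, not the total mass. We have not decided whether (C) holds for $M_H<M_Z$. Nor have we found the shape of the minimizers with $|N|\ge2$, or closed the remaining gap in (\ref{num}), which we expect to require the energy of the electroweak vortex lattice \cite{ao,mald}.

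\end{document}
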